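# Tag jet azimuths and Higgs compositeness in ℓν + four jets production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensitivity of $\ell\nu$ + four jets production to a composite Higgs is computed analytically, at tree level and at leading power in the high energy limit, including the orders $\alpha^6$, $\alpha^4\alpha_S^2$ and $\alpha^2\alpha_S^4$. A reduced Higgs coupling changes the correlation between the azimuths of the tag jets and the boson decay planes. We find a moment which is linear in the compositeness parameter, responds with the same sign in every scattering channel, and vanishes for both QCD backgrounds. It gives a test which needs neither the background rates nor the signal normalization. We also prove a lower bound, valid for any parton densities, on the luminosity gained over the best analysis of rates, spectra and polarization fractions.

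## 1. Introduction

Weak boson scattering tests whether the 125 GeV Higgs boson accounts for all of Electroweak Symmetry Breaking. If the Higgs is composite, its couplings to $W$ and $Z$ are multiplied by a factor $\sqrt{1-\xi}$, and a term of order $\xi s/v^2$ survives in the longitudinal amplitudes [1]. The Standard Model (SM) has $\xi=0$, and the no-Higgs limit has $\xi=1$.

Ballestrero, Bevilacqua and Maina [2] compared these two extremes in $pp\to\ell\nu+4j$. They subtracted the $W+4j$ background using sidebands and counted the remaining events, assigning them a 30% theoretical error. For $\xi=1$ and 400 fb$^{-1}$ they found a probability $P_{BSM}=97\%$ of a result outside the 95% SM limit. A sequel added $\xi=1/2$ and other final states [3].

Semileptonic scattering has since been observed [4] and computed at next-to-leading order [5], and there is evidence for longitudinal bosons in leptonic channels [6]. The main refinement of event counting has been to select longitudinal outgoing bosons through decay angles or jet substructure [7–9]. The full spin density matrix of the outgoing pair has also been used [10]. The matrix element method [11] contains all interference effects implicitly, but its performance must be found by simulation and it needs a model of the backgrounds.

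Azimuthal angles expose the interference between different boson helicities. This was exploited for boson pair production in Refs. [12, 13], and for the tag jets in single particle production in Ref. [14]. Panico, Riva and Wulzer [13] named longitudinal scattering as a promising application, because the SM transverse amplitudes are accidentally large [15], but did not work it out. The idea we start from is theirs.

In this paper we carry it out for $\ell\nu+4j$, with all flavour channels and both reconstruction ambiguities. The results which, to our knowledge, are new are the background-free test of Eq. (6.3) and the bound (6.9). The bound exceeds the best possible sensitivity of counting and polarization analyses. No events have been simulated, and Sect. 7 states what this leaves open.

## 2. Outline of the analysis

We proceed in three steps:

- obtain the six fermion amplitude in closed form;
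- find the azimuthal harmonics which QCD cannot produce;
- compare the best tests with and without the azimuths.

We call the four collinear systems in an event *legs*. Legs 1 and 2 are the bosons radiated with the tag jets, leg 3 decays hadronically, and leg 4 is the leptonic $W$. Their momenta are $k_i$ and their masses $m_i$. The Mandelstam variables are $s$, $t=(k_1-k_3)^2$ and $u$, and we set

$$\tau=-\frac ts=\frac{1-\cos\Theta}2,\qquad \bar\tau=1-\tau,\qquad p_T^2=\frac{tu}s .$$

In the boson pair rest frame let $\hat y$ be normal to the scattering plane, and let $\hat x_i=\hat y\times\hat k_i$. The angle $\phi_i$ is the azimuth, in the plane $(\hat x_i,\hat y)$, of the tag jet or of a reference decay product.

All other measured variables are denoted by $\omega$. They include masses, rapidities, transverse momenta and the polar decay angles $\theta_3,\theta_4$. A bar over a cross section denotes its average over the four azimuths.

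Write the differential cross section as $\lambda_0+\xi\lambda_1+\xi^2\lambda_2$. For large luminosity $L$ at fixed $\xi\sqrt L$, the most powerful test weights each event by $\lambda_1/\lambda_0$ [16]. It gives

$$P_{BSM}=\Phi\big(\xi\sqrt{L\mathcal I}-1.645\big),\qquad \mathcal I=\int\frac{\lambda_1^2}{\lambda_0},\tag{2.1}$$

where $\Phi$ is the normal distribution function. If only $\omega$ is used, the Fisher information $\mathcal I$ is replaced by

$$\mathcal I_0=\int\bar\lambda_1^2/\bar\lambda_0 .\tag{2.2}$$

No choice of cuts, polarization fit or classifier built on $\omega$ can do better than $\mathcal I_0$. The ratio $G=\mathcal I/\mathcal I_0$ is the factor gained in luminosity.

## 3. Calculation

We use $m_W=80.40$ GeV, $m_Z=91.187$ GeV, $m_H=125$ GeV and $c_W=m_W/m_Z$. Fermions are massless, top production is vetoed, and the outgoing bosons are narrow.

Let $Q_{1,2}$ be the virtualities of the incoming legs. *Leading power* means $\delta=\max(m_H,Q_1,Q_2)/p_T\to0$ with $\xi p_T^2/m_W^2$ bounded.

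We rely on tree-level collinear factorization [17]. Up to relative corrections $O(\delta)$, the amplitude is a sum over intermediate helicities of splitting amplitudes times an on-shell hard amplitude. In the hard amplitude masses are dropped and longitudinal bosons become Goldstone bosons $\pi^a$.

Let $J$ be the fermion current of a leg and $n$ a light-like vector opposite to the leg. Remove $n\cdot J$ by a gauge transformation. Apart from a factor proportional to $n\cdot J/[n\cdot k\,(k^2-m^2)]$, the leg then becomes the sum of two states:

- a transverse boson with a generator $T$, given below, and polarization $\boldsymbol\epsilon=\big(\frac{n\cdot k}{n\cdot J}J-k\big)_\perp$;
- the Goldstone state obtained by acting with $T$ on the Higgs vacuum, which carries a factor $i$ if incoming and $-i$ if outgoing.

For fermion momenta $p,p'$, contract

$$J^\mu J^{\nu*}=2\,(p^\mu p'^\nu+p'^\mu p^\nu-g^{\mu\nu}p\cdot p'\pm i\varepsilon^{\mu\nu\rho\sigma}p_\rho p'_\sigma)$$

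with $n_\nu$. This gives $|n\cdot J|^2=4\,n\cdot p\;n\cdot p'$ and

$$z^\pm\equiv\epsilon_x\pm i\epsilon_y=\zeta^\pm e^{\pm i\phi},\qquad \zeta^\pm=a\mp b,\tag{3.1}$$

$$\text{emission:}\quad a=\frac{(2-x)\,q}{2(1-x)},\quad b=\frac{\sigma x\,q}{2(1-x)};\qquad\quad \text{decay:}\quad a=-m\cot\theta,\quad b=\frac{\sigma m}{\sin\theta}.\tag{3.2}$$

Here $x$ is the momentum fraction of the boson and $q$ the transverse momentum of the tag jet, so that $Q^2=q^2/(1-x)$. The sign $\sigma$ is that of the helicity of the incoming quark or of the reference decay product.

For an emission $\zeta^\pm>0$, $\zeta^+\zeta^-=Q^2$ and $a\ge Q$. For a decay $\zeta^+\zeta^-=-m^2$. The ratios $\frac12(\zeta^\pm)^2:m^2$ reproduce the known splitting functions and decay distributions.

Let $\mathbf V=\mathbf T_L+\mathbf T_R$ and $\mathbf K=\mathbf T_L-\mathbf T_R$ be the unbroken and broken generators of $SU(2)_L\times SU(2)_R$. Then

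$$T_i=\mathbf u_i\cdot(\mathbf K+\beta_i\mathbf V)/v,\qquad \beta_i=2\gamma_i-1,\tag{3.3}$$

with $\mathbf u=(0,0,1)$ for a neutral leg and $\mathbf u=(1,\pm i,0)/\sqrt2$ for incoming charge $\pm1$. A $W$ has $\gamma=1$ and an outgoing $Z$ has $\gamma=c_W^2$.

For a neutral emission the $Z$ and the photon add coherently:

$$\frac{g^2g_q}{c_W^2(Q^2+m_Z^2)}\,(T_L^3-s_W^2V^3)+\frac{e^2e_q}{Q^2}\,V^3 .$$

Here $e_q$ and $t_3$ are the charge and weak isospin of the quark, and $g_q=t_3-s_W^2e_q$. We call this leg $Z$. It has

$$\gamma=\big(c_W^2t_3+s_W^2e_q\,m_W^2/Q^2\big)/g_q .\tag{3.4}$$

Two ambiguities affect the reconstruction.

**Neutrino.** The reference lepton is the one of positive helicity, $\ell^+$ or $\bar\nu$. At leading power the two neutrino solutions share $\theta_4$ and differ by $\phi_4\to\pi-\phi_4$ [13]. We average over them.

**Central jets.** We allow for a flavour or charge tag which picks the positive helicity jet with probability at least $(1+\kappa)/2$. The mean of $\sigma_3$ is then at least $\kappa$. Without a tag the choice is random and $\kappa=0$.

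## 4. Pure electroweak processes

Define

$$F_s=(\mathbf u_1\!\cdot\!\mathbf u_2)(\mathbf u_3\!\cdot\!\mathbf u_4),\quad F_t=(\mathbf u_1\!\cdot\!\mathbf u_3)(\mathbf u_2\!\cdot\!\mathbf u_4),\quad F_u=(\mathbf u_1\!\cdot\!\mathbf u_4)(\mathbf u_2\!\cdot\!\mathbf u_3),$$

and $\mathcal A=sF_s+tF_t+uF_u$. In the massless limit only amplitudes with four, two or no Goldstone legs survive.

**Four Goldstone bosons.** Gauge boson exchange gives $g^2/4$ times

$$(F_u-F_s)\frac{s-u}t+(F_t-F_s)\frac{s-t}u+(F_u-F_t)\frac{t-u}s=\frac{s^2+t^2+u^2}{stu}\,\mathcal A .\tag{4.1}$$

Hypercharge exchange contributes only when all four legs are charged, and then replaces $g^2$ by $g^2+g'^2$. The Higgs diagrams tend to $-\mathcal A/v^2$, so removing a fraction $\xi$ of them adds $\xi\mathcal A/v^2$. Including the quartic coupling,

$$v^2\mathcal M_L=\xi\mathcal A+m_V^2\,\frac{s^2+t^2+u^2}{stu}\,\mathcal A-m_H^2(F_s+F_t+F_u),\tag{4.2}$$

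where $m_V=m_Z$ for four charged legs and $m_V=m_W$ otherwise. The effect of $\xi$ on other helicities is power suppressed.

**Two Goldstone bosons.** Let legs 1 and 3 be transverse and polarized along $\hat y$. Only $t$-channel exchange and the seagull vertex contribute:

$$\mathcal M_{yy}=\frac{s-u}{t}\langle4|[T_1,T_3]|2\rangle-\langle4|\{T_1,T_3\}|2\rangle .$$

From (3.3),

$$v^2\langle4|T_1T_3|2\rangle=F_u+\beta_1\beta_3(F_t-F_s),\qquad v^2\langle4|T_3T_1|2\rangle=F_s+\beta_1\beta_3(F_t-F_u).$$

Substituting and crossing, a transverse pair $(ij)$ with invariant $s_{ij}\in\{s,t,u\}$ has $v^2\mathcal M_{yy}=-2N_{ij}/s_{ij}$, where

$$N_{ij}=\beta_i\beta_j\,\mathcal A-\begin{cases}sF_u+uF_s & ij=13,\ 24,\\ sF_t+tF_s & ij=14,\ 23,\\ tF_u+uF_t& ij=12,\ 34.\end{cases}\tag{4.3}$$

With all particles incoming, the two helicities must be opposite [18]. The two allowed configurations are related by reflection in the scattering plane. For general polarizations $\mathcal M_{yy}$ is therefore multiplied by $\boldsymbol\epsilon_i\cdot\boldsymbol\epsilon_j=\frac12(z_i^+z_j^-+z_i^-z_j^+)$.

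The Goldstone factors $\pm i$ give an extra minus sign for the pairs 12 and 34. Every pair thus contributes $2N_{ij}\,\boldsymbol\epsilon_i\cdot\boldsymbol\epsilon_j/(v^2|s_{ij}|)$.

**No Goldstone bosons.** The six non-zero helicity amplitudes [18] have modulus

$$2g^2s_{ij}^2\left|\frac{F_u-F_t}{st}+\frac{F_s-F_t}{tu}\right|=\frac{2g^2s_{ij}^2\,|\mathcal A|}{stu},$$

where $i,j$ have equal incoming helicity. This separation of a single flavour factor is well known [19].

To fix the phases, polarize all four bosons along $\hat y$. They then scatter as adjoint scalars, with amplitude $g^2$ times (4.1). This amplitude is a sum of the six helicity terms, each with weight $1/4$, and its modulus equals the sum of their moduli. Hence all six are in phase. Finally, by (3.3) the $SU(2)_L$ field on leg $i$ is $\gamma_i\boldsymbol\epsilon_i/m_W$.

**The cross section.** The three contributions add up to $\frac{2\mathcal A}{v^2p_T^2}\big(\frac12\xi p_T^2+f\big)$, with

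$$f=\mu^2+\sum_{i<j}\nu_{ij}\,\boldsymbol\epsilon_i\!\cdot\!\boldsymbol\epsilon_j+\frac{\gamma_1\gamma_2\gamma_3}{m_W^2}\big(\mathcal P_{12}+\tau^2\mathcal P_{13}+\bar\tau^2\mathcal P_{14}\big).\tag{4.4}$$

Here $\mathcal P_{ij}=z_i^+z_j^+z_k^-z_l^-+z_i^-z_j^-z_k^+z_l^+$, with $k,l$ the other two legs, and $\nu_{ij}=p_T^2N_{ij}/(|s_{ij}|\mathcal A)$. The coefficients are listed in Tab. 1.

| $12\to34$ | $F_s,F_t,F_u$ | $\mu^2$ | $\nu_{13},\nu_{24}$ | $\nu_{14},\nu_{23}$ | $\nu_{12},\nu_{34}$ |
|---|---|---|---|---|---|
| $W^\pm W^\pm\to W^\pm W^\pm$ | 0,1,1 | $m_Z^2r+m_H^2\tau\bar\tau$ | $2\bar\tau$ | $2\tau$ | $0$ |
| $W^\pm W^\mp\to W^\pm W^\mp$ | 1,1,0 | $m_Z^2r-m_H^2\tau$ | $2\bar\tau$ | $0$ | $2\tau\bar\tau$ |
| $ZZ\to W^\pm W^\mp$ | 1,0,0 | $m_W^2r-\frac12m_H^2\tau\bar\tau$ | $\bar\tau(\beta+\bar\tau)$ | $\tau(\beta+\tau)$ | $\tau\bar\tau\beta$ |
| $ZW\to ZW$ | 0,1,0 | $m_W^2r+\frac12m_H^2\bar\tau$ | $\bar\tau\beta$ | $1+\tau\beta$ | $\bar\tau(\tau\beta-\bar\tau)$ |

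*Table 1. Here $r=1-\tau\bar\tau$ and $\beta=\beta_i\beta_j$. The remaining channels follow from $1\leftrightarrow2$, $\tau\leftrightarrow\bar\tau$.*

As a check of the relative signs, take the first row with $\tau\to0$ and $m_Z=m_W$. Then $f=(m_W^2+2\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_3)(m_W^2+2\boldsymbol\epsilon_2\cdot\boldsymbol\epsilon_4)/m_W^2$. This factorizes, as the residue of a $t$-channel pole must.

Summing over flavours and fermion helicities $c$, the electroweak cross section is $\sum_cw_c|\frac12\xi p_T^2+f_c|^2$. The weights $w_c\ge0$ contain the parton densities and do not depend on the azimuths. Their dependence on the virtualities and decay angles is

$$w_c\propto\frac{\sin^2\theta_3\,\sin^2\theta_4}{(Q_1^2+m_1^2)^2\,(Q_2^2+m_2^2)^2}.\tag{4.5}$$

Therefore

$$\lambda_1=p_T^2\sum_cw_c\,\mathrm{Re}f_c,\qquad \lambda_2=\tfrac14p_T^4\sum_cw_c .\tag{4.6}$$

**Neutral emissions.** The term $\lambda_1$ is linear in each $\gamma_i$, so we may average over quark chirality with weights $g_L^2$ and $g_R^2$. Since $g_R=-s_W^2e_q$ and $g_Lg_R<0$, Eq. (3.4) gives

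$$(g_L^2+g_R^2)\,\langle\gamma\zeta^\pm\rangle=c_W^2t_3g_L\,\zeta_L^\pm+\frac{m_W^2}{Q^2}\,|g_R|\big(|g_L|\,\zeta_L^\pm-|g_R|\,\zeta_L^\mp\big).$$

Both quark types have $|g_L|>2|g_R|$. Also $\zeta^\mp/\zeta^\pm\le1/(1-x)$, so the last term is positive for $x\le1/2$. The coefficient $c_W^2t_3g_L/(g_L^2+g_R^2)$ is 0.938 for up quarks and 0.886 for down quarks. Both exceed $c_W=0.882$. Hence

$$\langle\gamma\zeta^\pm\rangle\ge c_W\,\zeta^\pm_L\quad(x\le\tfrac12),\qquad\qquad \langle\beta\rangle\ge2c_W-1>0.\tag{4.7}$$

The second inequality follows in the same way with $\zeta\to1$, and holds for every $x$. Antiquarks differ only by $\sigma\to-\sigma$.

Table 1 now shows that, after this average, **$\nu_{13}$ and $\nu_{23}$ are non-negative in every channel, and their sum is positive**.

## 5. The QCD backgrounds

At leading power each background is also a $2\to2$ scattering with four collinear splittings. A QCD splitting has a quark or a gluon as its intermediate particle. A quark has fixed helicity and gives no azimuthal dependence. A gluon has helicity $\pm1$ and gives only the harmonics $1$ and $e^{\pm2i\phi}$. A gluon and a weak boson on the same leg do not interfere, because of colour. An odd harmonic thus requires a massive weak boson.

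Set $\psi=\phi_1+\phi_2-\phi_3$ and define

$$X=-\sum_{\rm events}\cos\theta_3\,\big[\cos(\phi_1-\phi_3)+\cos(\phi_2-\phi_3)\big],\qquad Y=\sum_{\rm events}\cos2\psi\,\cos2\phi_4 .\tag{5.1}$$

Both are unchanged when the central jets are exchanged and when $\phi_4\to\pi-\phi_4$. They need no flavour tag and no choice of neutrino solution. We take cuts which depend only on $\omega$ and treat the central jets symmetrically.

**The orders $\alpha^4\alpha_S^2$ and $\alpha^2\alpha_S^4$ contribute nothing to the means of $X$ and $Y$.**

A contribution to $X$ needs weak bosons on leg 3 and on one tag leg. Together with leg 4 these are three colour singlets. The last leg must then be a singlet too, and the process is purely electroweak.

A contribution to $Y$ needs four legs of spin one. A tree amplitude with four vector bosons, including both a $W$ and a gluon, vanishes. Again only the electroweak process remains.

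We also need the shape of the $W+4j$ cross section $B$. Its hard process contains a quark line, the $W$ and one gluon. The $W$ is transverse, and the two boson helicities are opposite [18]. An interference term must therefore reverse both. After the neutrino average,

$$B=\bar B\Big[1+\sum_{i=1}^3h_i\cos2\phi_i\cos2\phi_4\Big],\qquad |h_i|\le1,\qquad \bar B\propto\frac1{Q_1^2Q_2^2}.\tag{5.2}$$

The bound on $h_i$ follows from $B\ge0$. The last relation is the usual collinear spectrum, per unit $dQ_1^2\,dQ_2^2$.

## 6. Full analysis

### A test free of normalizations

We first show that the counting test of Ref. [2] cannot reach small $\xi$. Each diagram contains at most one Higgs propagator. At fixed Higgs width the exact tree amplitude is therefore linear in $\xi$, and the signal $S(\xi)$ is convex.

Ref. [2] gives $S(0)=0.524$ fb, for $m_H=200$ GeV, and $S(1)=1.184$ fb. Thus $S(\xi)/S(0)\le1+1.26\,\xi$. With a flat 30% error the threshold at infinite luminosity is $1.27\,S(0)$. For $0\le\xi\le0.1$ this gives

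$$\lim_{L\to\infty}P_{BSM}\le\frac{1.3-1.27/1.126}{0.6}<29\%.\tag{6.1}$$

Fits to distributions in $\omega$ avoid this limit only if the background shapes are known. An unconstrained shape can absorb any excess.

Now consider $X$ and $Y$. From (3.1),

$$\mathrm{Re}\,\boldsymbol\epsilon_i\cdot\boldsymbol\epsilon_j=(a_ia_j-b_ib_j)\cos(\phi_i-\phi_j).$$

In $X$ the $b_ib_3$ terms are odd in $\cos\theta_3$ and integrate to zero. The term $\lambda_2$ is flat in the azimuths and drops out. Hence $\langle X\rangle=\langle X\rangle_{SM}+\xi X'$.

The moment $Y$ does not depend on $\xi$, because $\lambda_1$ has no second harmonics. It receives only the interference of the two terms of $\mathcal P_{12}$. Explicitly,

$$\begin{aligned}X'&=L\int d\omega\;p_T^2\,\frac{\cos^2\theta_3}{2\sin\theta_3}\sum_cw_c\,m_3\,(a_1\nu_{13}+a_2\nu_{23})>0,\\ \langle Y\rangle&=L\int d\omega\sum_cw_c\,(\gamma_1\gamma_2\gamma_3)^2\,\frac{m_3^2\,Q_1^2Q_2^2}{2m_W^2}>0 .\end{aligned}\tag{6.2}$$

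The first sign follows from (4.7). No choice of parton densities can make the channels cancel.

Define the test statistic

$$D=X-RY,\qquad R=\langle X\rangle_{SM}/\langle Y\rangle .\tag{6.3}$$

The ratio $R$ is computed from (4.4) and involves only relative electroweak weights. Multiply the electroweak cross section by any constant $N>0$, and each QCD background by any function of $\omega$. The mean of $D$ is still $N\xi X'$.

The variance of $D$ is proportional to $L$ and is estimated from the data by the sum of squared event weights. By the central limit theorem, a threshold of 1.645 standard deviations is exceeded with limiting probability 5% in the SM, while **$P_{BSM}\to1$ for every $\xi>0$**.

### The gain in statistical power

For any background level,

$$\mathcal I-\mathcal I_0=\int\big(\lambda_1-\lambda_0\bar\lambda_1/\bar\lambda_0\big)^2/\lambda_0>0 .$$

Equality would need $\lambda_1\propto\lambda_0$ as functions of the azimuths. This is impossible, since $\lambda_1\ne0$ and only $\lambda_0$ contains the harmonic measured by $Y$.

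To quantify the gain we take $W+4j$ to dominate, $\lambda_0=B$. If the other processes are at most $\varepsilon B$ at each point, the bounds on $G$ below are divided by $1+\varepsilon$. In the final selection of Ref. [2] the integrated ratio is 0.11.

After the neutrino average, Eq. (4.6) reads

$$\frac{\lambda_1}{p_T^2}=C_0+\sum_{i<j\le3}C_{ij}\cos(\phi_i-\phi_j)+\sum_{i\le3}C_{i4}\sin\phi_i\sin\phi_4+C_\psi\sin\psi\sin\phi_4+\dots\tag{6.4}$$

The omitted terms come from $\mathcal P_{13}$ and $\mathcal P_{14}$. They are odd in all four azimuths and orthogonal to $\sin\psi\sin\phi_4$. With $c_i=\cos\theta_i$,

$$\begin{aligned}C_0&=\sum_c w_c\,\mu^2,\qquad\qquad C_{ij}=\sum_c w_c\,\nu_{ij}(a_ia_j-b_ib_j),\\ C_\psi&=\sum_c\frac{w_c\,\gamma_1\gamma_2\gamma_3\,m_3}{m_W\sin\theta_3\sin\theta_4}\Big[\zeta_1^+\zeta_2^+(\sigma_3-c_3)(1-c_4)+\zeta_1^-\zeta_2^-(\sigma_3+c_3)(1+c_4)\Big].\end{aligned}\tag{6.5}$$

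By (5.2), $B$ is invariant under each shift $\phi_i\to\phi_i+\pi$. Terms of (6.4) with different parities under these shifts therefore contribute separately to $\mathcal I$.

For each parity component $g$, let $e$ be its harmonic displayed in (6.4). The Cauchy–Schwarz inequality gives $\overline{g^2/B}\ge(\overline{ge})^2/\,\overline{e^2B}$. From (5.2):

- for $e=\cos(\phi_i-\phi_j)$, $\overline{e^2B}=\bar B/2$;
- for $e=\sin\phi_i\sin\phi_4$, $\overline{e^2B}=\frac14\bar B(1+h_i/4)\le\frac5{16}\bar B$;
- for $e=\sin\psi\sin\phi_4$, $\overline{e^2B}=\bar B/4$.

It follows that

$$\mathcal I\ge\int d\omega\,\frac{p_T^4}{\bar B}\Big[C_0^2+\frac12\sum_{i<j\le3}C_{ij}^2+\frac15\sum_{i\le3}C_{i4}^2+\frac14C_\psi^2\Big].\tag{6.6}$$

The first term is $\mathcal I_0$. Adding the usual variable $\Delta\phi_{jj}=\phi_1+\phi_2-\pi$ to $\omega$ leaves $\mathcal I_0$ unchanged, because neither (5.2) nor (6.4) has a term depending on this angle alone.

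We now remove the parton densities from (6.6). We assume $x_{1,2}\le1/2$. We also assume that $\bar B$ is even in $c_3$, which is automatic without a flavour tag. We integrate over $Q_1$ and $Q_2$, sum over the sign of $c_3$, and keep the rest of $\omega$ fixed. Denote this operation, with weight $1/\bar B$, by $[\,\cdot\,]$. The parts of each $C$ which are even and odd in $c_3$ then add in quadrature.

*Virtualities.* By (4.5) and (5.2), each product $w_cw_{c'}/\bar B$ weights a tag leg with

$$\frac{Q^2\,dQ^2}{(Q^2+m^2)^2(Q^2+m'^2)^2}\propto\frac{dy}{(\cosh y+d)^2},\qquad Q^2=mm'e^y,\quad d=\frac{m^2+m'^2}{2mm'}\ge1 .$$

The mean of $e^y$ equals that of $\cosh y$. It is 2 for $d=1$. It is larger for $d>1$, since $(\cosh y+1)/(\cosh y+d)$ increases with $\cosh y$. Hence

$$\langle Q^2\rangle\ge2mm'.\tag{6.7}$$

A lower cut on the tag jet momentum only raises this mean. Upper cuts are discussed in Sect. 7.

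*Channel constants.* Define

$$\rho=\min_c\frac{m_Wm_3\,(\nu_{13}+\nu_{23})}{|\mu^2|},\qquad M=\max_c\frac{m_3\,|\mu^2|}{m_W^3},\tag{6.8}$$

with $\beta$ for a neutral emission set to its lower bound in (4.7).

*Two-leg terms.* The odd part of $C_{i3}$, for $i=1,2$, has modulus at least $|\cot\theta_3|\,Q_iU_i$, where $U_i=\sum_cw_cm_3\nu_{i3}$ with the same $\beta$. By definition $m_W(U_1+U_2)\ge\rho|C_0|$. Applying (6.7) term by term,

$$\tfrac12\big[C_{13}^2+C_{23}^2\big]\ge m_W^2\cot^2\theta_3\,\big[U_1^2+U_2^2\big]\ge\tfrac12\rho^2\cot^2\theta_3\,\big[C_0^2\big].$$

*Four-leg term.* The even part of $C_\psi$ is the one proportional to $\sigma_3$. We use (4.7), the identity $\gamma_3m_3/m_W=m_W/m_3$, and

$$\zeta_1^+\zeta_2^+(1-c_4)+\zeta_1^-\zeta_2^-(1+c_4)\ge2Q_1Q_2\sin\theta_4 .$$

These give

$$C_\psi^{\rm even}\ge\frac{2\kappa}{\sin\theta_3}\sum_cw_c\,\frac{m_W}{m_3}\,\frac{m_WQ_1}{m_1}\,\frac{m_WQ_2}{m_2},\qquad |C_0|\le Mm_W^2\sum_cw_c\,\frac{m_W}{m_3}.$$

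Squaring and applying (6.7) to both legs yields $\frac14[C_\psi^2]\ge4\kappa^2[C_0^2]/(M^2\sin^2\theta_3)$.

Inserting both estimates in (6.6) gives our main result. **For any parton densities,**

$$\boxed{\;G\ \ge\ 1+\frac{\rho^2}{2}\cot^2\theta_3+\frac{4}{M^2}\,\frac{\kappa^2}{\sin^2\theta_3}\;}\tag{6.9}$$

The constants follow from Tab. 1 and are given in Tab. 2. For a whole sample, (6.9) is averaged with weight $d\mathcal I_0$.

| Region | $\rho$ by row of Tab. 1, at least | $M$ by row, at most | $\rho^2/2$ | $4/M^2$ |
|---|---|---|---|---|
| $\Theta=90^\circ$ | 1.27, 4.10, 2.82, 1.247 | 1.57, 0.25, 0.45, 1.54 | 0.77 | 1.62 |
| $60^\circ\le\Theta\le120^\circ$ | 1.27, 0.65, 2.15, 0.93 | 1.57, 0.77, 0.59, 1.95 | 0.21 | 1.05 |

*Table 2. Constants in the bound (6.9).*

Both extra terms in (6.9) come from harmonics odd in a tag jet azimuth. This information is therefore additional even to the complete spin density matrix of the outgoing pair.

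The bound discards several positive terms. As an illustration we evaluate (6.6) for single channels at $\Theta=90^\circ$ and $x_{1,2}\to0$. We take the model shape $\bar B\propto(1+c_4^2)/\sin^2\theta_3$, which describes a transverse $W$ and a soft QCD splitting.

With weight $\sin^4\theta_3\sin^4\theta_4/\bar B$, the means of $\cot^2\theta_i$ are

$$\chi_3=\frac16,\qquad \chi_4=\frac{\pi-2}{2\pi-16/3}-1=0.202 .$$

Let $E=\chi_3\chi_4+\kappa^2(1+\chi_3)(1+\chi_4)$. Then

$$\begin{aligned}W^\pm W^\pm:&\quad G\ge1+\frac{m_W^4}{\mu^4}\Big(2\chi_3+\tfrac45\chi_4+4E\Big)\ge1.25+2.27\,\kappa^2,\\ W^\pm W^\mp:&\quad G\ge1+\frac{m_W^4}{\mu^4}\Big(\chi_3+\tfrac25\chi_4+\tfrac12+\tfrac{81}{20}E\Big)\ge15+95\,\kappa^2 .\end{aligned}\tag{6.10}$$

Suppose the best analysis of $\omega$ reaches $P_{BSM}=50\%$ in the same-sign case. By (2.1) the azimuths raise this to at least 57%, 71% and 92% for $\kappa=0$, $1/2$ and the ideal value 1.

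The opposite-sign gain is large because $\mu^2$ vanishes at $\cos\Theta=0.19$. There the rate has no term linear in $\xi$, while the azimuthal moments keep theirs. This large factor refers to that channel alone, not to the inclusive sample.

## 7. Dependence on the jet cone size and on the approximations

At leading power the central jets are separated by $\Delta R=2m_3/(p_T\sin\theta_3)$, whatever $\phi_3$. A cone size cut thus acts only on $\omega$. It costs events, as in Ref. [2], but leaves (6.3) and (6.9) intact. For merged jets the decay azimuth must be taken from the substructure or the energy flow [20].

Three other effects reduce the gain by calculable factors.

- **Angular resolution.** A Gaussian resolution $\Delta$ on one azimuth multiplies each term of (6.6) involving that leg by $e^{-\Delta^2}$. For $\Delta=0.3$ on all legs, the four-leg term keeps 70% of its value.
- **An upper cut on $Q$.** For a $W$ leg with $Q<Q_{\max}$, the mean in (6.7) is multiplied by $Q_{\max}^2/(Q_{\max}^2+3m_W^2)$. This is $3/4$ per leg for $Q_{\max}=3m_W$. Equations (6.9) and (6.10) refer to $m_W\ll Q_{\max}\ll p_T$.
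- **Finite $\xi$.** In the squared significance, $\lambda_2$ adds to $C_0$ only. For one channel, $G-1$ is then divided by $(1+\xi p_T^2/4\mu^2)^2$. For central same-sign scattering at $p_T=400$ GeV, 70% of the gain remains at $\xi=0.05$ and only 4% at $\xi=1$. The improvement concerns small deviations, not the no-Higgs benchmark.

We have not computed power corrections, QCD radiation, electroweak loops or the achievable value of $\kappa$. Power corrections to the backgrounds deserve particular attention, since $\delta$ is not very small at the LHC and the backgrounds exceed the signal. They will give a residual contribution to $X$ and $Y$, which for $W+4j$ can be measured in the sidebands.

## 8. Conclusions

We have obtained the leading power cross section for electroweak $\ell\nu+4j$ production in closed form, with its full dependence on the azimuths and on the Higgs coupling.

The moments $X$ and $Y$ receive no contribution from either QCD background. They give a test whose power tends to one for every $\xi>0$, whatever the background rates and the signal normalization. Under its own error model, the counting test of Ref. [2] tends to less than 29% for $\xi\le0.1$.

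The azimuths also give strictly more information than any analysis of rates, spectra and polarization fractions. When $W+4j$ dominates, the luminosity gain at $\Theta=90^\circ$ is at least $1+0.77\cot^2\theta_3+1.62\,\kappa^2/\sin^2\theta_3$, for any parton densities. It is modest without a flavour tag and substantial with a good one.

These are tree-level, high energy results. They do not provide a new numerical reach in $\xi$ for realistic LHC cuts, which needs a full simulation, and we do not claim that they compete with on-shell Higgs coupling measurements.

## References

[1] G. F. Giudice, C. Grojean, A. Pomarol and R. Rattazzi, hep-ph/0703164.

[2] A. Ballestrero, G. Bevilacqua and E. Maina, arXiv:0812.5084.

[3] A. Ballestrero, G. Bevilacqua, D. Buarque Franzosi and E. Maina, arXiv:0909.3838.

[4] ATLAS Collaboration, arXiv:2503.17461.

[5] A. Denner, R. Franken, D. Lombardi and S. Lopez Portillo Chavez, arXiv:2606.19999.

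[6] ATLAS Collaboration, arXiv:2503.11317 and arXiv:2607.20246.

[7] T. Han, D. Krohn, L.-T. Wang and W. Zhu, arXiv:0911.3656; Y. Cui and Z. Han, arXiv:1304.4599.

[8] J. Roloff, V. Cavaliere, M.-A. Pleier and L. Xu, arXiv:2108.00324; T. Allene et al., arXiv:2612.04515.

[9] R. Caliri, M. Kunkel and W. Porod, arXiv:2611.28214.

[10] O. J. P. Éboli, R. Rahaman and A. Subba, arXiv:2606.06436.

[11] A. Freitas and J. S. Gainer, arXiv:1212.3598.

[12] H. Murayama, V. Rentala and J. Shu, arXiv:1401.3761; A. Azatov, J. Elias-Miró, Y. Reyimuaji and E. Venturini, arXiv:1707.08060.

[13] G. Panico, F. Riva and A. Wulzer, arXiv:1708.07823.

[14] K. Hagiwara, Q. Li and K. Mawatari, arXiv:0905.4314.

[15] R. Contino, C. Grojean, M. Moretti, F. Piccinini and R. Rattazzi, arXiv:1002.1011.

[16] D. Atwood and A. Soni, Phys. Rev. D45 (1992) 2405; M. Diehl and O. Nachtmann, Z. Phys. C62 (1994) 397.

[17] P. Borel, R. Franceschini, R. Rattazzi and A. Wulzer, arXiv:1202.1904; G. Cuomo, L. Vecchi and A. Wulzer, arXiv:1911.12366, Sect. 5.

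[18] S. J. Parke and T. R. Taylor, Phys. Rev. Lett. 56 (1986) 2459; M. L. Mangano and S. J. Parke, Phys. Rep. 200 (1991) 301.

[19] C. J. Goebel, F. Halzen and J. P. Leveille, Phys. Rev. D23 (1981) 2682.

[20] L. Ricci and M. Riembau, arXiv:2207.03511.
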